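\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{si}[thm]{Situation}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\rS}{{\rm S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Sharp realizability bounds for multiplication profiles]{Sharp realizability bounds for multiplication profiles and their Weierstrass semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

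\begin{abstract}
Cotterill, Pflueger and Zhang construct Weierstrass semigroups from the multiplication profiles of points on hyperelliptic curves of genus $\ga$. They conjecture that every potential profile occurs, and verify this for certain torsion profiles of order $N\le 2\ga+9$. We prove the conjecture in every order $N\le 4\ga+2$. We show that it fails in order $4\ga+3$ for every $\ga\ge2$, and in every larger order if $\ga\ne3$. In arbitrary order, we realize every profile of total depth less than $2\ga/3$, and the constant $2/3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Hurwitz asked which numerical semigroups are Weierstrass semigroups. For totally ramified points of cyclic covers of hyperelliptic curves, Cotterill, Pflueger and Zhang \cite{CPZ} turned this into a question about Jacobians. Let $q$ be a Weierstrass point of a hyperelliptic curve $B$ of genus $\ga\ge2$. The {\it multiplication profile} of $\xi\in\Jac(B)$ is the sequence whose $j$-th entry $\ep_j$ is the least $e$ for which $j\xi+eq$ is effective. Given $N\ge2$, a vector $\ep\in\{0,\dots,\ga\}^{N-1}$ and an integer $d$ with $Nd\ge2\ga+2$, put $\ep_0=0$ and
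\[
\rS(\ep,d)=\bigcup_{j=0}^{N-1}\big(j(Nd-1)+N\,\Gamma_{\ep_j}\big),\qquad \Gamma_e=\{e,\,2\ga+1-e\}+2\mathbb N .
\]
This set has $g=\binom N2d+N(\ga-1)+1$ gaps, and the condition on $d$ says that $g\ge(2N-1)\ga$. Call it {\it cyclically realizable} if it is the Weierstrass semigroup of a totally ramified point over $q$ on a degree-$N$ cyclic cover of some $(B,q)$ with reduced branch divisor. By \cite[Rem.~3.13, Prop.~3.17]{CPZ}, this happens if and only if $(\ep_1,\dots,\ep_{N-1})$ begins a multiplication profile.

\medskip
Suppose that $\xi=[p-q]$ for a point $p\in B$, and that $\xi$ has order $N>2$. By \cite[Prop.~4.9]{CPZ}, its profile $(\ep_j)_{j\in\mathbb Z}$ has the following properties. It is even, $N$-periodic and subadditive, and it vanishes exactly on $N\mathbb Z$. It is also a concatenation of {\it blocks}
\[
(\ga,\ga-1,\dots,\ga-k,\dots,\ga-1,\ga),\qquad 0\le k\le\ga ;
\]
such a block has length $2k+1$, and we call $k$ its {\it depth}. A sequence with these properties is a {\it potential profile of order $N$}, and it is {\it realizable} if it is the profile of some $[p-q]$. It is determined by its {\it depth sequence} $\bk=(k_1,\dots,k_r)$, which lists the depths of the blocks between those centered at $0$ and at $N$. The depth sequence is a palindrome, and
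\begin{equation}\label{eq:order}
N=2\ga+1+\sum_{i=1}^r(2k_i+1).
\end{equation}

Conjecture 4.10 of \cite{CPZ} predicts that every potential profile is realizable. Theorem 1.2 of that paper realizes fourteen of the twenty potential profiles of order at most $2\ga+9$. Our first result finds the exact point at which the prediction breaks down.

\begin{thm}\label{thm:A}
Let $\ga\ge2$.
\begin{enumerate}
\item Every potential profile $\ep$ of order $N\le4\ga+2$ is realizable. Hence $\rS(\ep,d)$ is cyclically realizable.
\item Some potential profile $\ep$ of order $4\ga+3$ is not realizable. It may be chosen so that, for every $d\ge4\ga+3$, the set $\rS(\ep,d)$ is a numerical semigroup but is not the Weierstrass semigroup of any pointed curve.
\item If $\ga\ne3$, then every order $N\ge4\ga+3$ carries a potential profile that is not realizable. If $\ga=3$, the same holds provided that $3\mid N$.
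\end{enumerate}
\end{thm}

For $\ga\ge4$, part (1) includes the six cases left open in \cite{CPZ}. Our second result places no restriction on the order. For a palindrome $\bk$, set $K=\sum_{i\le r/2}k_i$. Let $k_*$ be its middle entry if $r$ is odd, and $0$ otherwise.

\begin{thm}\label{thm:B}
A potential profile of arbitrary order is realizable whenever
\[
3K+k_*<\ga ,
\]
and in particular whenever $\sum_ik_i<2\ga/3$. The bound is sharp: for every $\ga\ge2$ there are non-realizable potential profiles of arbitrarily large order with $K=\lceil\ga/3\rceil$ and $k_*=0$.
\end{thm}

Theorem 1.1 of \cite{CPZ} treats arbitrary classes $\xi$ in covering degree three. Our method gives the following statement in every degree.

\begin{thm}\label{thm:C}
For every $N\ge2$ and every $\ep\in\{0,\dots,\ga\}^{N-1}$ with $\sum_{j=1}^{N-1}(\ga-\ep_j)\le\ga/2$, the set $\rS(\ep,d)$ is cyclically realizable.
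\end{thm}

For $N\ge3$ the bound cannot be raised to the next integer, because every profile satisfies $\ep_2\le2\ep_1$. We do not classify all realizable profiles of large order, but we can show that they are rare.

\begin{cor}\label{cor:count}
Fix $\ga\ge2$. For large $N$, the number of realizable profiles of order $N$ lies between positive constant multiples of $N^{\lfloor(\ga-1)/3\rfloor}$ and $N^{6\ga+3}$. The number of potential profiles grows exponentially with $N$.
\end{cor}

Zarhin \cite{Zar} showed that $[p-q]$ never has order between $3$ and $2\ga$, and our obstruction uses the same principle as his. Gendron \cite{Gen} showed that every order $N>2\ga$ occurs, by degeneration and induction on the genus, without prescribing the profile. Zannier's periodicity theorem \cite{Zan} for continued fractions already excludes the sequences allowed by \cite[Conj.~4.10]{CPZ} that are not eventually periodic, but it does not constrain torsion profiles. Theorem~\ref{thm:A}(1) rests on the classical formula for a square root with given symmetric period \cite[\S26]{Per}, which van der Poorten \cite{vdP} applied to polynomials. Suluyer and Sadek \cite{SS} have used continued fractions to produce rational torsion of orders up to $4\ga+1$ on Jacobians.

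\subsection*{Roadmap}
Section~\ref{sec:back} relates profiles to Hankel determinants, continued fractions and the Pell equation. In Section~\ref{sec:restr}, {\bf Proposition~\ref{prop:triple}} gives a new constraint on profiles, and {\bf Proposition~\ref{prop:noncyclic}} shows that for large $d$ nothing is gained by allowing non-cyclic covers. Section~\ref{sec:small} proves Theorem~\ref{thm:A}(1). Section~\ref{sec:large} proves the remaining results. Its main step, {\bf Proposition~\ref{prop:deepen}}, deepens a symmetric pair of blocks by one while raising the genus by at most four.

\subsection*{Conventions}
We work over $\CC$. By the Lefschetz principle, the theorems hold over every algebraically closed field of characteristic zero. The hyperelliptic involution is $\iota$. A polynomial $P$ has {\it parity} $e$ if $P(-t)=(-1)^eP(t)$.

\section{Background}\label{sec:back}

Write $B$ as $y^2=f(x)$, with $f$ separable of degree $2\ga+1$ and $f(0)\ne0$. Let $q$ lie over $\infty$ and $p$ over $0$, and let $(\ep_j)$ be the profile of $\xi=[p-q]$. For the sake of induction we also allow $\ga=0,1$, where the decomposition into blocks is evident. In every genus, the $i$-th block after the one centered at $0$ has center
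\[
n_i=\ga+1+m_i+k_i,\qquad\text{where } m_i=\sum_{l<i}(2k_l+1).
\]

\subsection{Hankel determinants and continued fractions}
Expand $y=\sum a_ix^i$ at $p$ and put $\mu_i=a_{\ga+1+i}$. For $j=\ga+2l+s$ with $l\ge0$ and $s\in\{0,1\}$, set
\[
\tau_j=\det(\mu_{s+a+b})_{0\le a,b<l}.
\]

\begin{lem}[{\cite[Prop.~4.15]{CPZ}}]\label{lem:tau}
For $j\ge\ga$, we have $\ep_j<\ga$ if and only if $\tau_j=0$.
\end{lem}

\begin{proof}
The inequality says that $(j+\ga-1)q-jp$ is effective. Equivalently, some nonzero function $g_1(x)-g_2(x)y$ with $\deg g_1<\ga+l+s$ and $\deg g_2<l$ vanishes to order at least $j$ at $p$. This asks that the coefficients of $x^{\ga+l+s},\dots,x^{j-1}$ in $g_2y$ vanish, and that linear system has determinant $\pm\tau_j$.
\end{proof}

Now put $x=t^{-2}$ and $D(t)=t^{4\ga+2}f(t^{-2})$. The polynomials $D$ that arise are exactly the even separable ones of degree $4\ga+2$, and $\sqrt D=\sum a_it^{2\ga+1-2i}$. For a polynomial $g(t)$, let $\cL(g)$ be the coefficient of $t^{-1}$ in $g\sqrt D$. Thus $\cL(t^{2i})=\mu_i$ and $\cL(t^{2i+1})=0$. Separating even from odd indices gives
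\[
H_m:=\det\big(\cL(t^{a+b})\big)_{0\le a,b<m}=\tau_{\ga+m}\,\tau_{\ga+m+1}.
\]
By Lemma~\ref{lem:tau}, $H_m\ne0$ exactly when a block begins at $\ga+m+1$.

We recall two standard facts about continued fractions of Laurent series. First, $H_m\neq0$ exactly when some convergent of $\sqrt D$ has a denominator of degree $m$. Made monic, this denominator is the unique monic $\pi_m$ of degree $m$ with $\cL(t^a\pi_m)=0$ for $a<m$. Second, if the next partial quotient has degree $e$, then the least $a$ with $\cL(t^a\pi_m)\ne0$ is $m+e-1$. We obtain the following dictionary.

\begin{lem}\label{lem:cf}
For $i\ge1$, the $i$-th partial quotient of $\sqrt D$ has degree $2k_i+1$. If $H_m\ne0$, then the depth of the block beginning at $\ga+m+1$ is the least $j$ for which
\[
\Phi_{m,j}:=\cL(t^{m+2j}\pi_m)\ne0 .
\]
On the locus $H_m\ne0$, the difference $\Phi_{m,j}-\mu_{m+j}$ is a holomorphic function of $\mu_0,\dots,\mu_{m+j-1}$.
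\end{lem}

\subsection{Pell polynomials}
\begin{defn}
A {\it Pell polynomial of type $(N,\ga)$} is a polynomial $\Delta(t)$ of degree $N$ and parity $N$ such that $\Delta^2-4=DP^2$, with $DP$ separable and $\deg D=4\ga+2$.
\end{defn}

Here $D$ is even, so it defines a triple $(B,p,q)$. For example, the monic Chebyshev polynomial $T_N$, given by $T_N(\zeta+\zeta^{-1})=\zeta^N+\zeta^{-N}$, has type $(N,0)$.

If $N$ is even, then $\Delta$ is a polynomial in $1/x$, and we let $e^\pm$ be the number of roots of $f$ at which $\Delta=\pm2$. This is a form of the degree partition of Bogatyr\"ev and Gendron \cite{BG}.

\begin{lem}\label{lem:pell}
For a Pell polynomial of type $(N,\ga)$ we have $N\xi=0$. If $N$ is even, then $\ep_{N/2}=\min(e^+,e^-)$.
\end{lem}

\begin{proof}
Let $\phi=(\Delta+P\sqrt D)/2$, with the sign of $P$ chosen so that the leading terms do not cancel. Then $t^{-N}\phi$ is a polynomial in $x,y$ of norm $x^N$ that does not vanish at $p$. Its divisor is therefore $N(\iota p-q)$.

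Let $N$ be even. Then $\phi$ is a function on $B$ with polar divisor $\frac N2p$. Since $P$ is odd, $\Delta(0)=2c$ with $c=\pm1$. We have $(\phi+c)^2=\phi\cdot(\Delta+2c)$. So the zero divisor of $\phi+c$ consists of fibers of $x$, together with the Weierstrass points $w$ at which $\Delta=-2c$, each taken once. Hence $\frac N2\xi=\sum[w-q]$, summed over these $w$. The divisor of $y$ shows that we may instead sum over the complementary set of roots of $f$. The shorter sum has at most $\ga$ terms, so it is reduced in the sense of Mumford, and its length is $\ep_{N/2}$.
\end{proof}

In particular, a Pell polynomial has a palindromic depth sequence satisfying \eqref{eq:order}. If every $k_i<\ga$, then $\xi$ has order exactly $N$.

\section{Restrictions on profiles and on Weierstrass semigroups}\label{sec:restr}

\subsection{A constraint from tripling}
Let $E_j$ be the effective divisor of degree $\ep_j$ with $[E_j-\ep_jq]=j\xi$. By minimality it contains neither $q$ nor a fiber of $x$. If $\ep_{j-1}>\ep_j<\ep_{j+1}$, then it contains neither $p$ nor $\iota p$. We also use the following principle.
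\begin{itemize}
\item[($*$)] An effective divisor $G$ on $B\setminus\{q\}$ with $\deg G\le2\ga$ and $G\sim(\deg G)q$ is a sum of fibers of $x$.
\end{itemize}
Indeed, a function whose only pole is at $q$, of order at most $2\ga$, is a polynomial in $x$.

\begin{prop}\label{prop:triple}
If $N\xi=0$ and $n$ is the center of a block of depth $k$ with $0<k<\ga$, then
\[
|N-3n|>3k-\ga .
\]
\end{prop}

\begin{proof}
Put $l=N-3n$. Let $G=3E_n+lp$ if $l\ge0$, and $G=3E_n+|l|\,\iota p$ otherwise. Then $G\sim(\deg G)q$. Choose a point $w$ of $E_n$; it differs from $p$ and $\iota p$. If $w=\iota w$, then $w$ has multiplicity $3$ in $G$. If $w\ne\iota w$, then $\iota w$ does not occur in $G$. In neither case is $G$ a sum of fibers. So ($*$) gives $3(\ga-k)+|l|>2\ga$.
\end{proof}

Suppose that
\begin{equation}\label{eq:nk}
1\le k\le\ga/2,\qquad n\ge\ga+k+1,\qquad N-2n\ge2k+1 .
\end{equation}
Let $\ep(N,n,k)$ be the $N$-periodic sequence with a block of depth $\ga$ centered at $0$, blocks of depth $k$ centered at $\pm n$, and blocks of depth $0$ elsewhere. We check that $\ep_{i+j}\le\ep_i+\ep_j$. If $i$ or $j$ is within $\ga$ of $N\mathbb Z$, this holds because consecutive entries differ by at most one. Otherwise $\ep_i,\ep_j\ge\ga/2$. So $\ep(N,n,k)$ is a potential profile.

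\begin{proof}[Proof of Theorem~\ref{thm:A}(3) and of sharpness in Theorem~\ref{thm:B}]
Given $N\ge4\ga+3$, put
\[
n=\lceil N/3\rceil,\qquad l=3n-N,\qquad k=\lceil(\ga+l)/3\rceil .
\]
Then $l\le3k-\ga$ and $n\ge\ga+k+1$. If $k\le\ga/2$, then $l\le\ga-k$, so $N-2n=n-l\ge2k+1$. In that case $\ep(N,n,k)$ is a potential profile that violates Proposition~\ref{prop:triple}. When $3\mid N$, it has $K=\lceil\ga/3\rceil$ and $k_*=0$.

The inequality $k\le\ga/2$ fails only if $\ga=3$ and $l\ne0$, or if $\ga\in\{2,5\}$ and $l=2$. In the latter case $N\ge4\ga+5$, and we take instead $n=(N-1)/3$ and $k=(\ga+1)/3$. Then \eqref{eq:nk} holds and $|N-3n|=3k-\ga$.
\end{proof}

\begin{ex}
For $\ga=2$, the potential profile $(1,2,2,1,2,2,1,2,2,1,0)$ of order $11$ is not realizable.
\end{ex}

\subsection{Covers that need not be cyclic}
The idea of recovering the target curve from the semigroup goes back to St\"ohr and Torres \cite{Tor}. Here we also recover the divisor class.

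\begin{prop}\label{prop:noncyclic}
Let $d\ge4\ga+3$. If $\rS(\ep,d)$ is a Weierstrass semigroup, then $(\ep_1,\dots,\ep_{N-1})$ begins a multiplication profile in genus $\ga$.
\end{prop}

\begin{proof}
Let $A$ be the ring of functions regular away from the marked point, let $\deg$ denote pole order, and put $\theta=Nd-1$. Choose $X\in A$ of degree $2N$. For $0\le j<N$, choose $U_j,V_j\in A$ of degrees $j\theta+N\ep_j$ and $j\theta+N(2\ga+1-\ep_j)$, with $U_0=1$. These degrees are the least elements of $\rS(\ep,d)$ in the $2N$ residue classes modulo $2N$. So the $U_j,V_j$ form a $\CC[X]$-basis of $A$, and the degree of any element is the largest degree of a term in its expansion.

Let $F_j$ be the span of the $U_i,V_i$ with $i\le j$, and let $F_{-1}=0$. Since $\theta>2N(2\ga+1)$, we have $F_iF_j\subset F_{i+j}$ for $i+j<N$. Thus $F_0$ is a ring. Being a direct summand of $A$ over $\CC[X]$, it is the intersection of $A$ with its own fraction field, so it is normal. Hence $F_0$ is the coordinate ring of $B\setminus\{q\}$, for a pointed curve with Weierstrass semigroup $\Gamma_0=\langle2,2\ga+1\rangle$.

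Each $G_j=F_j/F_{j-1}$ is a torsion-free $F_0$-module of rank one. For $0\neq a\in G_j$, let $\tilde a$ be its lift to $\CC[X]U_j+\CC[X]V_j$, and put $v(a)=(\deg\tilde a-j\theta)/N$. If $a\in G_i$ and $b\in G_j$ are nonzero and $i+j<N$, then $\deg(\tilde a\tilde b)\equiv-(i+j)$ modulo $N$. So the leading term of $\tilde a\tilde b$ is a multiple of $U_{i+j}$ or $V_{i+j}$. It follows that $ab\ne0$ in $G_{i+j}$ and that $v(ab)=v(a)+v(b)$.

Declaring $v$ to be the pole order at $q$ extends $G_j$ to a line bundle $\cG_j$ on $B$, with $h^0(\cG_j(mq))=\#(\Gamma_{\ep_j}\cap[0,m])$. As $\Gamma_{\ep_j}$ has $\ga$ gaps, $\deg\cG_j=0$. The nonzero multiplication maps $\cG_1\otimes\cG_{j-1}\to\cG_j$ are therefore isomorphisms. So the profile of $\cG_1$ begins with $\ep_1,\dots,\ep_{N-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Let $N=4\ga+3$, $k=\lceil\ga/3\rceil$, $n=\ga+k+1$ and $\ep=\ep(N,n,k)$. Then \eqref{eq:nk} holds and $3n-N=3k-\ga$.

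We first claim that if $i_1+i_2+i_3\equiv0$ modulo $N$, then $\Sigma=\ep_{i_1}+\ep_{i_2}+\ep_{i_3}$ is even or at least $2\ga$. Suppose that $|i_1|\le\ga$, so that $\ep_{i_1}=|i_1|$. If $i_2$ and $i_2+i_1$ lie in one block, then $\Sigma$ is even. If they do not, then $|i_1|>(\ga-\ep_{i_2})+(\ga-\ep_{i_3})$. So we may assume that no index is within $\ga$ of $N\mathbb Z$. If one of the three entries is $\ga$, then $\Sigma\ge3\ga-2k\ge2\ga$. Otherwise $i_a\equiv\pm n+o_a$ with $|o_a|<k$, and $\Sigma=3(\ga-k)+\sum|o_a|$. Here $\sum|o_a|$ is at least the distance from $n$ or from $3n$ to $N\mathbb Z$, hence at least $3k-\ga$. The claim follows.

The claim and the triangle inequalities among $\ep_i,\ep_j,\ep_{i+j}$ give $\Gamma_{\ep_i}+\Gamma_{\ep_j}\subset\Gamma_{\ep_{i+j}}$. This shows that $\rS(\ep,d)$ contains the sum of its $i$-th and $j$-th parts when $i+j<N$. When $i+j\ge N$ the same holds because every $\Gamma_e$ contains all integers $\ge Nd-1$. So $\rS(\ep,d)$ is a numerical semigroup.

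By Proposition~\ref{prop:noncyclic}, it remains to show that no class $\xi$ has a profile beginning with $\ep_1,\dots,\ep_{N-1}$. Such a class is $[p-q]$ with $p\ne\iota p$, and $E_{N-1}$ is a single point $p'$. By ($*$), the divisor $E_n+E_{N-n}+\iota p+\iota p'$ is a sum of fibers, so it contains $p$. This forces $\iota p'=p$, that is, $N\xi=0$. Now Proposition~\ref{prop:triple} gives a contradiction.
\end{proof}

\section{Explicit realizations in small order}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $\bk$ be the depth sequence and $m=\sum(2k_i+1)$. By hypothesis, $e:=2\ga+1-m\ge0$. Put $A_i=t^{2k_i+1}$ and $\nu=(-1)^r$. As $\bk$ is a palindrome, we may write
\[
\prod_{i=1}^r\begin{pmatrix}A_i&1\\1&0\end{pmatrix}=\begin{pmatrix}P&Q\\Q&R\end{pmatrix},\qquad PR-Q^2=\nu .
\]
Here $\deg P=m$ and $Q/P=[0;A_1,\dots,A_r]$. The polynomials $P,Q,R$ have parities $r,r+1,r$, and $e\equiv r+1$ modulo $2$.

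The remainder of $\nu QR/2$ modulo $P$ is odd. Adding $t^eP$ to it, we get an odd polynomial $A_0$ of degree $2\ga+1$ with $P\mid2A_0Q+R$. Put $\Delta_0=A_0P+Q$. Then
\[
\Delta_0^2+\nu=A_0^2P^2+P(2A_0Q+R)
\]
is divisible by $P^2$.

Choose a polynomial $T$ of degree $e$ and parity $e$ that is coprime to $\Delta_0^2+\nu$. The only root that parity can force on $T$ is $0$, when $e$ is odd. In that case $\Delta_0(0)=0$, so the choice is possible. For general $c\in\CC$ set
\[
\Delta=\Delta_0+cTP^2,\qquad D=(\Delta^2+\nu)/P^2 .
\]
Then $D$ is an even polynomial of degree $4\ga+2$. As $c$ varies, each of the two coprime polynomials $\Delta\pm\sqrt{-\nu}$ moves in a pencil, and the product of the two fixed parts is $P^2$. By Bertini's theorem, the moving parts are separable. Hence so is their product $D$.

For a suitable sign of the square root,
\[
\sqrt D-\frac\Delta P=\frac{\nu}{P(P\sqrt D+\Delta)}
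\]
has degree $-2m-(2\ga+1)$. So $\Delta/P=[A_0+cTP;A_1,\dots,A_r]$ is a convergent of $\sqrt D$, and the next partial quotient has degree $2\ga+1$. By Lemma~\ref{lem:cf}, the blocks of the profile have depths $k_1,\dots,k_r,\ga$. Thus $[p-q]$ has order $N$ and the required profile.
\end{proof}

\section{Realizability in arbitrary order}\label{sec:large}

\subsection{Raising the genus}
We add to $f$ some pairs of nearly equal roots close to $x=0$, in a way that preserves the Pell equation. Throughout, $z=t^2$ and $\rho\to+\infty$ is a real parameter. Primes mark objects attached to the curve of smaller genus, never derivatives.

\begin{si}\label{si:graft}
Let $\Delta'$ be a Pell polynomial of type $(N',\ga')$ with leading coefficient $\kappa$, and normalize $\sqrt{D'}$ to have leading coefficient $1$. Fix positive integers $M_1,\dots,M_h$, and put
\[
N=N'+2\sum M_a,\qquad\ga=\ga'+h .
\]
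For each large $\rho$ we are given distinct numbers $z_1,\dots,z_h$ and numbers $w_1,\dots,w_h$. With $\sg_{ab}=1-z_a/z_b$, we assume that
\begin{gather}
\kappa^2z_a^{N'}w_a^{2M_a}\prod_{b\ne a}\sg_{ab}^{2M_b}=1,\label{eq:width}\\
z_a\to\infty,\qquad w_a\to0,\qquad w_b/\sg_{ab}\to0\quad(a\ne b).\label{eq:sep}
\end{gather}
All data may depend holomorphically on parameters in a small polydisc, and all limits and estimates are uniform in these parameters.
\end{si}

For $j\ge\ga$ and $\bi\in\mathbb N^h$, with $|\bi|=\sum i_a$, define
\begin{gather*}
W_a=2z_a^{\ga'+1}w_a^2\prod_{b\ne a}\sg_{ab},\\
Z_j(\bi)=\prod_aW_a^{i_a}(z_aw_a)^{i_a(i_a-1)}z_a^{i_a(j-\ga-2|\bi|)}\prod_{a<b}(z_a-z_b)^{2i_ai_b}.
\end{gather*}
Let $\be_a$ be the $a$-th unit vector. We will only need that $Z_j(0)=1$ and that
\begin{equation}\label{eq:ratio}
R_a(\bi):=\frac{Z_j(\bi+\be_a)}{Z_j(\bi)}=2z_a^{J}w_a^{2i_a+2}\prod_{b\ne a}\sg_{ab}^{2i_b+1},\qquad J=j-h-1-2|\bi| .
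\end{equation}

\begin{lem}\label{lem:graft}
In Situation~\ref{si:graft}, for large $\rho$ there is a Pell polynomial $\Delta$ of type $(N,\ga)$, holomorphic in the parameters, with the following properties.
\begin{enumerate}
\item We have $\Delta\to\Delta'$ on bounded sets. In the coordinate $\zeta_a=(1-z/z_a)/w_a$, we have $\Delta\to\nu_aT_{M_a}(\zeta_a)$ on the disc $|\zeta_a|\le3$ around $t_a=\sqrt{z_a}$, where $\nu_a=\kappa t_a^{N'}w_a^{M_a}\prod_{b\ne a}\sg_{ab}^{M_b}=\pm1$.
\item For a suitable normalization of $\sqrt D$,
\begin{align}
\mu_i&=\mu_i'+o(1)+\sum_a(1+o(1))\,W_az_a^i,\label{eq:mom}\\
\tau_j&=\sum_{2|\bi|\le j-\ga}\big(\tau'_{j-h-2|\bi|}+o(1)\big)\,Z_j(\bi).\label{eq:heine}
\end{align}
\end{enumerate}
\end{lem}

Note that $W_az_a^i$ is the value of $R_a(0)$ at $j=i+\ga+2$.

\begin{proof}
We look for $\Delta$ in the form
\[
\Delta=(\Delta'+\eta_0)(t)\cdot\prod_aw_a^{M_a}\,(T_{M_a}+\eta_a)(\zeta_a).
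\]
Here $\eta_0$ has parity $N'$ and degree less than $\deg P'$, and $\deg\eta_a<M_a-1$. Fix a disc $\Omega$ centered at $0$ whose interior contains the roots of $\Delta'^2-4$. On $\Omega$, every $\zeta_a\to\infty$ and $\Delta\to\Delta'+\eta_0$. On $|\zeta_a|\le3$, condition \eqref{eq:sep} gives
\[
1-z/z_b=\sg_{ab}(1-w_a\zeta_a/\sg_{ba})=\sg_{ab}(1+o(1))\quad\text{and}\quad\zeta_b\to\infty\qquad(b\ne a).
\]
So $\Delta\to\nu_a(T_{M_a}+\eta_a)$ there. Both limits are uniform for bounded $\eta$.

The roots of $P'$ are nondegenerate critical points of $\Delta'$, and $T_{M_a}$ has $M_a-1$ nondegenerate critical points. All the corresponding critical values are $\pm2$. We require the nearby critical values of $\Delta$ to keep these values, imposing one equation for each orbit of $t\mapsto-t$. The limiting system is solved by $\eta=0$. Its differential there evaluates $\eta_0$ and the $\eta_a$ at the critical points, up to sign, so it is invertible by Lagrange interpolation. Hence for large $\rho$ there is a unique small solution $\eta$. It is holomorphic in the parameters and tends to $0$.

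By Rouch\'e's theorem, $\Delta^2-4$ has $2N'$ roots in $\Omega$ and $2M_a$ roots near each of $\pm t_a$. This accounts for all its roots. Exactly $4\ga'+2$ of those in $\Omega$ and two near each of $\pm t_a$ are simple, and the rest are double. So $\Delta$ is a Pell polynomial of type $(N,\ga)$. We may take
\[
\sqrt D=\sqrt{D_0(t)}\,\prod_aw_a\sqrt{d_a(\zeta_a)},
\]
where the monic polynomials $D_0$ and $d_a$ tend to $D'$ and $\zeta_a^2-4$, and each square root has leading coefficient $1$.

The functional $\cL$ is integration against $\sqrt D\,dt/2\pi\sqrt{-1}$ over a large circle. Shrinking the contour gives $\cL=\cL_0+\sum_a\cL_a$ on polynomials in $z$. Here $\cL_0$ is the integral over $\partial\Omega$, where $\sqrt D\to\sqrt{D'}$. The term $\cL_a$ collects the two equal contributions of the circles $|\zeta_a|=3$ around $\pm t_a$. On these circles, $\sqrt{D_0}\,dt=-\frac12z_a^{\ga'+1}w_a(1+o(1))\,d\zeta_a$. Therefore
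\[
\cL_a(g)=W_a\cdot\frac{-1}{4\pi\sqrt{-1}}\oint_{|\zeta_a|=3}g\,(1+o(1))\sqrt{\zeta_a^2-4}\;d\zeta_a .
\]
So $\cL_a/W_a$ tends to integration against the semicircle law on $[-2,2]$. That law has mass $1$, and all its Hankel determinants equal $1$. This proves \eqref{eq:mom}.

For $j=\ga+2l+s$, Heine's formula \cite[\S2.2]{Sze} reads
\[
\tau_j=\frac1{l!}\,\cL^{\otimes l}\Big(\prod_cX_c^s\prod_{c<c'}(X_c-X_{c'})^2\Big),
\]
where $X_1,\dots,X_l$ are copies of $z$. Expand it according to the number $i_a$ of variables assigned to $\cL_a$. A pair of variables contributes
\begin{itemize}
\item $z_a^2(1+o(1))$ if they are assigned to $\cL_0$ and $\cL_a$;
\item $(z_a-z_b)^2(1+o(1))$ if they are assigned to $\cL_a$ and $\cL_b$, with $a\neq b$;
\item $(z_aw_a)^2$ times the squared difference of their $\zeta_a$-coordinates if both are assigned to $\cL_a$.
\end{itemize}
After division by $Z_j(\bi)$, the integrand converges uniformly on a product of fixed circles. By Heine's formula again, the limit of the term is $\tau'_{j-h-2|\bi|}$ times Hankel determinants of the semicircle law. This proves \eqref{eq:heine}.
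\end{proof}

\subsection{Regular depth sequences}
To carry blocks through the induction, we ask that they be cut out transversally.

\begin{defn}
A palindrome $\bk$ is {\it regular in genus $\ga$} if there is a holomorphic family of Pell polynomials of type $(N,\ga)$ over a neighborhood $U$ of $0\in\CC^K$, with $N$ given by \eqref{eq:order}, such that
\begin{enumerate}
\item the member at $u=0$ has depth sequence $\bk$; and
\item the map $\Phi=(\Phi_{m_i,j})_{i\le r/2,\ j<k_i}\colon U\to\CC^K$ has invertible differential at $0$.
\end{enumerate}
\end{defn}

Since $\Phi(0)=0$, condition (2) does not depend on how $\sqrt D$ is normalized.

\begin{lem}\label{lem:zero}
A sequence of zeros, of any length $r\ge0$, is regular in every genus $\ga\ge0$.
\end{lem}

\begin{proof}
In genus $0$, take $T_{r+1}$. To pass from genus $\ga-1$ to genus $\ga$, apply Lemma~\ref{lem:graft} with $h=M_1=1$ and $z_1=\rho$. Then $R_1(\bi)=O(\rho^{j-2-N'})$. So $\tau_j\to\tau'_{j-1}\ne0$ for $\ga\le j\le N/2$, and we conclude by Lemma~\ref{lem:tau} and symmetry.
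\end{proof}

\begin{lem}\label{lem:middle}
Let $k_*>0$, and let $\bk'$ be obtained from $\bk$ by lowering the middle entry by one. If $\bk'$ is regular in genus $\ga-1$, then $\bk$ is regular in genus $\ga$.
\end{lem}

\begin{proof}
Here $N'=N-4$ is even. Apply Lemma~\ref{lem:graft} to the family for $\bk'$, with $h=1$, $M_1=2$, $z_1=\rho$ and $w_1^2=\pm\kappa^{-1}\rho^{-N'/2}$. By \eqref{eq:mom}, $\mu_i\to\mu_i'$ for $i<N/2-\ga-2$. For $i\le r/2$ we have $n_i\le N/2-2$, so these moments determine all the $\Phi_{m_i,j}$ with $j\le k_i$. Hence for large $\rho$, the map $\Phi$ has a nondegenerate zero tending to $0$. By Lemma~\ref{lem:cf}, the first $\lfloor r/2\rfloor$ blocks at this zero have the required depths.

At both new roots of $f$ we have $\Delta=\pm2$, with the sign chosen above. Choose it so that the larger of $e^+$ and $e^-$ increases. By Lemma~\ref{lem:pell}, $\ep_{N/2}=\ep'_{N'/2}$. So the block centered at $N/2$ has depth $k_*$.
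\end{proof}

Now suppose that $k_*=0$ and $K>0$. Let $k$ be the last nonzero entry in the first half of $\bk$, and let $n$ be the center of its block in genus $\ga$. Thus
\[
\bk=(\dots,k,0,\dots,0,k,\dots),
\]
with $N-2n-2k-1$ central zeros. For $L\ge1$, let $\bk'$ be obtained by replacing these two entries $k$ by $k-1$ and deleting $2L-2$ of the central zeros.

\begin{prop}\label{prop:deepen}
Put $\beta=(N-2n)/L$, and assume one of the following.
\begin{enumerate}
\item[(a)] $L=1$, $h=2$ and $8n>3N$.
\item[(b)] $L$ is $1$ or a prime, $h\in\{2,3,4\}$, $\ga-h\ge2k-2$, and $\frac{2n}{h+1}<\beta<n$. If $h=2$, then moreover $\beta<n-1$.
\end{enumerate}
Then $\bk$ has enough central zeros for $\bk'$ to be defined. If $\bk'$ is regular in genus $\ga'=\ga-h$, then $\bk$ is regular in genus $\ga$.
\end{prop}

\begin{proof}
In genus $\ga'$, the order attached to $\bk'$ and the center of the lowered block are
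\[
N'=N-2(L+h+1),\qquad n'=n-h-1 .
\]
The sequence $\bk'$ is defined if and only if
\begin{equation}\label{eq:room}
N'-2n'=L(\beta-2)\ge2k-1 .
\end{equation}
This is clear if $L=1$. In case (b) we have $n'\ge\ga'+k\ge3k-2$, so
\begin{equation}\label{eq:beta}
\beta-2>\frac{2n'}{h+1}>k-1 .
\end{equation}
This gives \eqref{eq:room} for $L\ge2$. At the point $u=0$ of the family for $\bk'$, Lemma~\ref{lem:tau} gives $\tau'_{j'}\ne0$ for $n'+k-1\le j'\le N'-n'-k+1$. In particular, by \eqref{eq:room},
\begin{equation}\label{eq:inner}
\tau'_{j'}\ne0\qquad\text{for all integers $j'$ with } n'+k-1\le j'\le N'/2+1 .
\end{equation}

\medskip
\noindent{\it Step 1: reduction to two estimates.}
Put $m=n-k-\ga-1$. Let $\la_0$ be the value of $-\Phi'_{m,k-1}$ at $u=0$; it is nonzero by Lemma~\ref{lem:cf}. We will apply Lemma~\ref{lem:graft} with parameters $(u,\la)$ near $(0,\la_0)$, so that the following hold.
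\begin{itemize}
\item[(I)] For $j=n$, each $R_a(0)$ is bounded and $\sum_aR_a(0)\to\la$.
\item[(II)] If $\rho$ is large and $(u,\la)$ is close to $(0,\la_0)$, then $\tau_j\ne0$ for $n+k\le j\le N/2$.
\end{itemize}

This suffices. By (I) and \eqref{eq:mom}, we have $\mu_i\to\mu_i'$ for $i<m+k-1$, and $\mu_{m+k-1}\to\mu'_{m+k-1}+\la$. So the map $\Phi$ for $\bk$ converges to
\[
(u,\la)\longmapsto\big(\Phi'(u),\ \Phi'_{m,k-1}(u)+\la\big),
\]
which has a nondegenerate zero at $(0,\la_0)$. Hence $\Phi$ has a nondegenerate zero tending to $(0,\la_0)$. At this zero, Lemma~\ref{lem:cf} shows that the earlier blocks keep their depths, and that the block beginning at $n-k$ has depth at least $k$. By (II) its depth is exactly $k$, and $\ep_j=\ga$ for $n+k\le j\le N/2$. By symmetry, the depth sequence is $\bk$.

In both cases we take
\[
z_a=\frac{\rho}{1-c_a\rho^{-\alpha}},\qquad\text{so that}\qquad\sg_{ab}=\frac{c_b-c_a}{\rho^\alpha-c_a}.
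\]
Here $\alpha>-1$, the $c_a$ are distinct, $c_1=0$, and no $c_a$ equals $1$ if $\alpha=0$. Suppose that $\alpha\ge0$, and put $\delta=N'/2-\alpha\sum M_a$. Then $|z_a|\asymp\rho$ and $|\sg_{ab}|\asymp\rho^{-\alpha}$, and \eqref{eq:width} gives $|w_a|\asymp\rho^{-\alpha-\delta/M_a}$. So \eqref{eq:sep} holds provided that $\delta>0$, and
\begin{equation}\label{eq:exp}
|R_a(\bi)|\asymp\rho^{\,J-\alpha(2|\bi|+h+1)-2\delta(i_a+1)/M_a}.
\end{equation}

\medskip
\noindent{\it Step 2: case} (a).
Take $M_1=M_2=2$, $\alpha=N'/2-n'>0$ and $c_2=4/(\kappa\la)$. Then $\delta=(8n-3N)/2>0$. Solve \eqref{eq:width} by
\[
w_1^2=\big(\kappa z_1^{N'/2}\sg_{12}^2\big)^{-1},\qquad w_2^2=-\big(\kappa z_2^{N'/2}\sg_{21}^2\big)^{-1},
\]
where both $z_a^{N'/2}$ are asymptotic to $\rho^{N'/2}$. Since $\sg_{21}/\sg_{12}\to-1$, both $R_1(0)$ and $R_2(0)$ are asymptotic to $\frac\la2\rho^{j-n}$. This gives (I).

For $\bi\ne0$ and $j\le N/2$, the exponent in \eqref{eq:exp} is at most $j-(N-n)<0$. So for $n+k\le j\le N/2$, formula \eqref{eq:heine} gives $\rho^{n-j}\tau_j\to\la\tau'_{j-4}$. Now (II) follows from \eqref{eq:inner}.

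\medskip
\noindent{\it Step 3: the data in case} (b).
Take $M_1=M:=L+2$ and $M_2=\dots=M_h=1$. Put
\[
\omega=\frac\beta2-1,\qquad\alpha=\frac{n'-2\omega}{h-1}=\frac{n-\beta}{h-1}-1 .
\]
Then $N'/2=M\omega+(h-1)\alpha$, and $\omega>0$ by \eqref{eq:beta}. The hypotheses on $\beta$ say that $-1<\alpha<\omega$, and that $\alpha>0$ if $h=2$.

Let $v$ be one of the $L$ branches of $(4/(\kappa\la)^2)^{1/L}$, to be selected in Step 5. Choose $c_2,\dots,c_h$ holomorphically in $(u,\la)$, subject to the conditions of Step 1, with product $\la/(2v)$. This is possible because $h\ge3$ whenever $\alpha=0$. Then $w_1^2=v\rho^{-2\omega}$ solves \eqref{eq:width} for $a=1$. Define the other $w_a$ by \eqref{eq:width}.

We check \eqref{eq:sep}. If $\alpha\ge0$, then $\delta=M(\omega-\alpha)>0$. If $\alpha<0$, then for $b\ge2$ and $a\neq b$ we have
\begin{equation}\label{eq:neg}
|z_b|\asymp\rho^{1+\alpha},\qquad\sg_{1b}\to\infty,\qquad|\sg_{ba}|\asymp1,\qquad|w_b|^2\asymp|z_b|^{-N'} ,
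\end{equation}
and \eqref{eq:sep} holds again. Finally, \eqref{eq:ratio} becomes
\begin{equation}\label{eq:R1}
R_1(i\be_1)=\la\,v^i\rho^{\,j-n-i\beta}.
\end{equation}

\medskip
\noindent{\it Step 4: the dominant terms.}
Fix $j\le N/2$. Each $|Z_j(\bi)|$ has the order of a power of $\rho$. Call an index in \eqref{eq:heine} {\it dominant} if its exponent is maximal. We claim that every dominant index is a multiple of $\be_1$.

Suppose that $\bi+\be_b$ is dominant, with $b\ge2$. Then the exponent of $R_b(\bi)$ is nonnegative, and it is at least that of $R_1(\bi)$.

If $\alpha\ge0$, the second condition and \eqref{eq:exp} give $i_1\ge M-1$. The first then gives $J\ge\alpha(2M+h-1)+2\delta\ge N'/2$.

If $\alpha<0$, then $R_b(\bi)=O(|z_b|^{J-N'})$ by \eqref{eq:neg}. So $J\ge N'$, and the exponent of $R_b(\bi)$ is at most $J-N'$. The exponent of $R_1(\bi)$ is at least $J-n'-2\omega i_1$. Therefore $n'+2\omega i_1\ge N'=2n'+2\omega L$, and again $i_1\ge L+1=M-1$.

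In both cases
\[
j=J+h+1+2|\bi|\ge N'/2+2M+h-1>N/2 .
\]
This contradiction proves the claim. Taking $j=n$ and using \eqref{eq:R1}, we find that $R_1(0)=\la$ and that $R_b(0)\to0$ for $b\ge2$. This is (I).

\medskip
\noindent{\it Step 5: non-vanishing.}
Let $n+k\le j\le N/2$. Define $i\ge1$ by $n+(i-1)\beta<j\le n+i\beta$, and put $j'=j-h-2i$. We check that \eqref{eq:inner} applies to $j'$.

If $i=1$, then $j'\ge n'+k-1$ directly. If $i\ge2$, then $j'>n'-1+(i-1)(\beta-2)>n'+k-2$ by \eqref{eq:beta}. On the other hand, $j'\le\min(N/2,\,n+i\beta)-h-2i$. As a function of a real variable $i$, the right side is largest at $i=L/2$, where it equals $N'/2+1$. So $\tau'_{j'}\ne0$ at $u=0$.

If $j<n+i\beta$, then by Step 4 and \eqref{eq:R1} the only dominant index is $i\be_1$. Hence $\tau_j/Z_j(i\be_1)\to\tau'_{j'}\neq0$.

If $j=n+i\beta$, then $1\le i\le L/2$, so $L$ is prime. The dominant indices are $i\be_1$ and $(i+1)\be_1$, and
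\[
\tau_j/Z_j(i\be_1)\longrightarrow\tau'_{j'}+\la v^i\tau'_{j'-2}.
\]
Since $L$ is prime, the $L$ branches of $v$ have distinct $i$-th powers. So at most one branch makes this limit vanish at $(0,\la_0)$. In all, at most $L/2$ of the $L$ branches are excluded, and any remaining branch gives (II).
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Sharpness was shown in Section~\ref{sec:restr}. We prove by induction on $K+k_*$ that a palindrome $\bk$ is regular in genus $\ga$ under either of the following hypotheses:
\begin{enumerate}
\item[(i)] $\ga\ge3K+k_*+1$;
\item[(ii)] $k_*=0$, $\ga\ge3K$, and every block of positive depth in the first half of $\bk$ has center less than $N/3$.
\end{enumerate}
By Lemmas~\ref{lem:zero} and \ref{lem:middle}, we may assume that $k_*=0$ and $K>0$. With $n$ as in Proposition~\ref{prop:deepen}, put $\vartheta=(N-2n)/n>0$. The bounds on $\beta$ in case (b) then read
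\[
\vartheta<L<\tfrac{h+1}2\,\vartheta .
\]
In each case below, $\ga-h\ge3(K-1)\ge2k-2$.

If $\vartheta<1$, then (i) holds. Use case (a) when $\vartheta<2/3$, and case (b) with $L=1$ and $h=3$ otherwise. Then $\bk'$ satisfies (i).

If $\vartheta=1$, then again (i) holds. Use case (b) with $L=2$ and $h=4$. Then $N'=3n'+1$, so $\bk'$ satisfies (ii).

If $\vartheta>1$, Bertrand's postulate gives a prime $L$ with $\vartheta<L<2\vartheta$. Use case (b) with $h=3$. By \eqref{eq:room} and \eqref{eq:beta}, $N'-2n'>Ln'/2\ge n'$. So $\bk'$ satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix $k_1,\dots,k_s$ with $2\sum k_i\le\ga$. We claim that the palindrome $(k_1,\dots,k_s,0,\dots,0,k_s,\dots,k_1)$ is regular in genus $\ga$ whenever the number of central zeros is large enough. We use induction on $\sum k_i$, starting from Lemma~\ref{lem:zero}.

If the sum is positive, then $n\ge\ga+2\ge4$, so $2n/3<n-1$. For large $N$, the prime number theorem gives a prime $L$ with $2n/3<\beta<n-1$. Then $N'-2n'=(1-2/\beta)(N-2n)\ge(N-2n)/4$, so the number of central zeros of $\bk'$ tends to infinity with $N$. Proposition~\ref{prop:deepen}(b) with $h=2$ proves the claim.

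Now choose the $k_i$ so that, for each index $j$ of the given vector $\ep$, a block of depth $\ga-\ep_j$ is centered at $j(2\ga+1)$, and so that all other $k_i$ vanish. By the claim, some $[p-q]$ has these blocks. The profile of $(2\ga+1)[p-q]$ then begins with $\ep$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
For the lower bound, apply Theorem~\ref{thm:B} to the palindromes of zeros and ones with $k_*=0$ and $K=\lfloor(\ga-1)/3\rfloor$.

For the upper bound, normalize $a_0=1$. A realizable profile of order $N$ is determined by which of the $\tau_j$ with $j\le N/2$ vanish. Each $\tau_j$ is a polynomial of degree at most $j^2$ in the $2\ga+1$ remaining coefficients of $f$. Polynomials in $s$ variables whose degrees sum to $e$ have at most $\binom{s+e}{s}$ vanishing patterns \cite{RBG}. Here $e\le N^3$, which gives the bound.

Finally, every palindrome of zeros and ones defines a potential profile, by the argument following \eqref{eq:nk}. Exponentially many of these satisfy \eqref{eq:order}.
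\end{proof}

\end{document}
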